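# Inverse regression from one realization of a functional random field: minimax rates without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of inverse regression for spatially distributed curves assumes a mixing field on an expanding region. We determine what can be achieved without either assumption. The response depends on a Gaussian functional predictor through finitely many linear indices and an unknown link, and the errors may have arbitrary spatial dependence. For a separable covariance, every set of $n$ sites and every spatial correlation matrix $C$, the minimax risk for the effective dimension reduction space has the order of the risk for
$$N=(\operatorname{tr}C^{1/2})^2/n$$
independent curves. A second explicit formula covers an unknown functional nugget effect. For planar fields of Matérn smoothness $\nu<1$ sampled at spacing $\delta$, the two sample sizes are of order $n\delta^{2\nu}$ and $n\delta^{4\nu/(1+\nu)}$. A local procedure attains these rates without knowing the covariance or $\nu$, and the rates do not improve for stationary errors of finite range. On a bounded region the local method remains consistent with one noisy measurement per curve, with symmetric links, and under smooth confounding.

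## 1. Introduction

Sufficient dimension reduction looks for a few linear projections $B^TX$ of a predictor that carry all of its information about a response $Y$. The span of $B$ is the effective dimension reduction (e.d.r.) space. The standard tool is the inverse regression of Li (1991). Under the linearity condition, which holds for Gaussian $X$,
$$\operatorname{cov}\{X,g(Y)\}\in\operatorname{cov}(X)\operatorname{span}(B)$$
for every transformation $g$. Ferré and Yao (2003) and Jiang, Yu and Wang (2014) carried the method over to curves. For independent and fully recorded curves, Chen et al. (2023) showed that the minimax rate is that of functional linear regression.

In meteorology and environmental science, the curves are attached to sites and only one realization of the field is available. Spatial inverse regression was studied by Loubes and Yao (2008) for vectors and by Chatla and Liu (2024) for curves. The latter paper is our starting point. It allows irregular sites and the functional nugget effect of Zhang and Li (2022), within the domain-expanding infill (DEI) framework of Lu and Tjøstheim (2014).

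Both papers give upper bounds for a mixing field on an expanding region. These assumptions make sample moments converge. On a bounded region even the sample mean and covariance are in general inconsistent (Hörmann and Kokoszka, 2013). Yet study regions are often fixed, and the mixing of an unobserved error field is hard to check. How much information about the e.d.r. space does one realization contain?

Work on the linear model suggests that expansion is not always needed. Yu (2022) and Datta and Stein (2025) study when a slope is consistently estimable on a bounded subset of $\mathbb R^d$. For Matérn fields, the frontier lies where the predictor is $d/2$ degrees smoother than the error. Huang (2026) obtains the same frontier for nonlinear effects. Datta and Stein estimate the slope by local differencing, preceded by local averaging when there is measurement error. For linear spillover models, Borusyak, Hull and Munro (2026) partially whiten a regressor to obtain an instrument with small worst-case variance. Our filters build on both ideas. We are not aware of a minimax theory for the e.d.r. space that covers bounded regions or unrestricted errors.

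This paper makes two contributions.

(i) On the side of method, we filter the predictor over space and leave the response unfiltered. The resulting moment stays close to the correct subspace even when it has no deterministic limit. This removes the need for ergodicity.

(ii) On the side of theory, Theorem 4.1 gives the minimax risk, up to constants, for every design and every spatial correlation matrix, with or without a nugget effect. Theorem 4.3 gives sharp rates for an unknown Matérn-type covariance, simultaneously for infill, expanding-domain and DEI sampling. Theorem 4.4 proves consistency on a bounded region for sparsely observed curves, in models where the classical linearity and coverage conditions can fail.

Section 2 describes the model and Section 3 the estimators. Section 4 states the results, and Section 5 concludes. All proofs are in the supplement that follows the references.

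**Notation.** We write $\|\cdot\|$ for Euclidean, $L^2$ and operator norms, $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm, and $u^T$ for $\langle u,\cdot\rangle$. The order of quadratic forms is $\preceq$. The constants in $\lesssim$ and $\asymp$ depend only on the fixed parameters $K,a,b,c_0,C_0,\nu_0,\nu_1$ of Section 4. They do not depend on $n$, the sites or $C$.

## 2. Inverse regression for a single spatial realization

At the site $s_i$, $i=1,\dots,n$, there is a centered predictor $X_i\in H=L^2[0,1]$. We observe
$$Z_i=X_i+U_i,\qquad Y_i=f_i(B^TX_i)+\zeta_i.\tag{2.1}$$
Here $U_i$ is the functional nugget effect and $B=(\beta_1,\dots,\beta_K)$ has orthonormal columns, with $K$ known. The target is the projection $P=BB^T$.

The response takes values in $\mathbb R^q$, where $K\le q\le\infty$ and $\mathbb R^\infty$ means $\ell^2$. For a scalar outcome, the coordinates of $Y_i$ are transformations of it, such as slices.

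The functions $f_i$ are random, independent of the predictor, and have an arbitrary joint law. Thus (2.1) contains
$$Y(s)=f\{B^TX(s),\epsilon(s)\}$$
with any dependence in the error field $\epsilon$. The link may also change from site to site. The conditionally independent terms $\zeta_i$ accommodate discrete responses. By a *Gaussian linear model* we mean
$$Y_i=(\langle\beta_1,X_i\rangle+\epsilon_i,\ \langle\beta_2,X_i\rangle,\dots,\langle\beta_K,X_i\rangle,\ 0,\dots)^T,\qquad\epsilon\sim N(0,\Gamma).\tag{2.2}$$

To explain the method, suppose that $X$ is Gaussian with $\operatorname{cov}(X_i,X_l)=C_{il}\Sigma$. For an $n\times n$ matrix $A$, called a filter, put $W_i=\sum_lA_{il}Z_l$. Gaussian integration by parts, used for index models by Brillinger (1983), suggests that
$$\sum_iW_iY_i^T\approx\operatorname{tr}(AC)\,\Sigma BJ,\qquad J=\sum_iw_i\nabla f_i(B^TX_i).\tag{2.3}$$
Here $\nabla f_i$ is a $K\times q$ matrix. The weights sum to one and satisfy
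$$w_i\propto\operatorname{cov}(\langle W_i,\phi_1\rangle,\langle X_i,\phi_1\rangle),$$
where $\phi_1$ is the first basis function below. They are nonnegative for all our filters.

The matrix $J$ is random and need not converge. This is harmless, since $BJ$ spans the e.d.r. space whenever $J$ has rank $K$. Lemma S.2 bounds the error in (2.3) with no condition on the dependence among the $f_i$. We define the *coverage index*
$$\kappa=\min\{1,\sigma_K(J)\},$$
where $\sigma_K$ is the $K$th singular value, and we use the loss $\kappa^2\|\widehat P-P\|_{HS}^2$.

Some such factor is needed, because a constant link carries no information. In model (2.2), $\kappa=1$. In a single-index model with $f_i'\ge\kappa_0\in(0,1]$, we have $\kappa\ge\kappa_0$. For i.i.d. data and equal weights, $J$ tends to $E\nabla f$, and full rank of this limit is the usual coverage condition.

## 3. Sampling plan and methodology

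### 3.1. Sampling plans

Theorem 4.1 places no restriction on the sites, which enter only through $C$.

When the covariance is unknown, we use the *cell plan*. The square $[0,\Delta]^2$, with $\Delta\ge1$, is divided into $n$ square cells of side $\delta=\Delta/\sqrt n$. Each cell contains one site, in an arbitrary position. Infill sampling fixes $\Delta$, expanding-domain sampling fixes $\delta$, and DEI sampling lets $\delta\to0$ and $\Delta\to\infty$.

### 3.2. Methodology

Fix a uniformly bounded orthonormal basis $\{\phi_j\}$ of $H$. Let $\Pi$ be the projection on $H_L=\operatorname{span}(\phi_1,\dots,\phi_L)$, where $L\ge K$. Put $\tau=1$ if a nugget effect is allowed and $\tau=0$ otherwise.

**Estimation of the e.d.r. space.** Given filters $A$ and $A_0$, proceed as follows.

(a) Compute
$$\widehat r=\sum_i(\Pi W_i)Y_i^T,\qquad\widehat M=\sum_{i,l}(A_0)_{il}(\Pi Z_l)(\Pi Z_i)^T.$$

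(b) Let $\widehat P$ be the projection on $K$ leading left singular vectors of $\widehat M^{-1}\widehat r$. If $\widehat M$ is singular, take any projection of rank $K$.

**Filters for a known correlation matrix.** Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $C$. With $0/0=0$, define
$$N_R=\frac1n\Big(\sum_k\frac{\lambda_k}{\sqrt{\lambda_k+\tau}}\Big)^2,\qquad N_\Sigma=\min_{x\in\mathbb R}\sum_k\frac{(\lambda_k-x)^2}{(\lambda_k+1)^2}.\tag{3.1}$$
The minimizer $x_*$ is a weighted mean of the $\lambda_k$, with weights decreasing in $\lambda_k$. Their plain mean is one, so $0\le x_*\le1$. Using Moore–Penrose inverses, take
$$A=(C+\tau I)^{-1/2},\qquad A_0=\begin{cases}A,&\tau=0,\\(C-x_*I)(C+I)^{-2},&\tau=1.\end{cases}\tag{3.2}$$

**Filters for an unknown covariance.** Under the cell plan, choose an integer $m\ge1$ and put $h=m\delta$. Let $\ell$ be the integer constant of Lemma S.5, and require $h\le h_0=1/\{8(\ell+2)\}$. Call site $i$ *active* if at least $(\ell+1)m$ cells separate its cell from each side of the square. Set $W_i=0$ at inactive sites.

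An active site has four windows. Window 0 consists of the sites other than $i$ in the block of $(2m+1)\times(2m+1)$ cells centered at its cell. Windows 1, 2 and 3 consist of the sites in this block shifted by $\ell h(1,0)$, $\ell h(0,1)$ and $\ell h(-1,-1)$.

Let $\bar Z_{ik}$ and $\bar s_{ik}$ be the averages of the curves and of the sites in window $k$. Let $\pi_{i1},\pi_{i2},\pi_{i3}$ be the barycentric coordinates of $\bar s_{i0}$ with respect to $\bar s_{i1},\bar s_{i2},\bar s_{i3}$. Define $A=A_0$ by
$$W_i=\bar Z_{i0}-\sum_{k=1}^3\pi_{ik}\bar Z_{ik}.\tag{3.3}$$
This filter annihilates affine functions of the location. Its diagonal is zero, which removes the nugget bias, as in Zhang and Li (2022) and Chatla and Liu (2024).

**Choice of $m$ and $L$.** Let $\widehat t(m)=\langle\phi_1,\widehat M\phi_1\rangle$ for the filter (3.3). If $\tau=0$, take $\widehat m=1$. If $\tau=1$, let $\widehat m$ be the smallest power of two $m\le h_0/\delta$ such that $\widehat t(m)\ge n/m^2$, and take $\widehat m=1$ if there is none. Put
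$$\widehat N=\max\{\widehat t(\widehat m),0\}/\widehat m^2.$$
Finally, let $\widehat L$ be the smallest power of two that is at least $K(1+\widehat N)^{1/(a+2b+1)}$, with $a,b$ as below.

## 4. Asymptotic results

Fix $a>1$, $b>0$, $0<c_0\le1/4$, $C_0\ge K^{2b}+2K+1$ and $0<\nu_0\le\nu_1<1$. Let $D\phi_j=j^{-a}\phi_j$, and put
$$\vartheta=\frac{2b}{a+2b+1}.$$

**Condition (I) (response):**

(i) The collections $(f_i)$, $(X_i)$ and $(U_i)$ are mutually independent. Each $f_i$ is locally Lipschitz, and
$$\frac1n\sum_iE\{\|f_i(B^TX_i)\|^2+\|\nabla f_i(B^TX_i)\|_{HS}^2\}\le C_0.$$

(ii) Given these collections, the $\zeta_i$ are independent and centered, and the conditional mean of $\|\zeta_i\|^2$ is at most $C_0$.

(iii) $\sum_jj^{2b}\langle\beta_k,\phi_j\rangle^2\le C_0$ for $k=1,\dots,K$.

**Condition (II) (nugget effect):** The $U_i$ are i.i.d. centered Gaussian, with unknown covariance $\Lambda\preceq\tau D$.

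**Condition (III) (separable predictor):** The $X_i$ are jointly Gaussian with $\operatorname{cov}(X_i,X_l)=C_{il}\Sigma$. Here $C$ is a correlation matrix, and the unknown operator $\Sigma$ satisfies $c_0D\preceq\Sigma\preceq D$.

**Condition (IV) (Matérn-type predictor):** $X_i=X(s_i)$ for a stationary Gaussian field on $\mathbb R^2$ with
$$R(x):=\operatorname{cov}\{X(s+x),X(s)\}=\int\cos(\omega^Tx)F(\omega)p_\nu(\omega)\,d\omega,\qquad p_\nu(\omega)=\frac{\nu}{\pi(1+\|\omega\|^2)^{1+\nu}}.$$
Here $\nu\in[\nu_0,\nu_1]$, and the unknown self-adjoint operators $F(\omega)=F(-\omega)$ satisfy $c_0D\preceq F(\omega)\preceq D$. The field is *separable* if $F(\omega)$ is a scalar function times a fixed operator.

Condition (I) requires neither stationarity nor mixing. The comparison of $\Sigma$ with $D$ is a link condition of the kind used by Cardot and Johannes (2010). It does not require the $\phi_j$ to be eigenfunctions. Conditions (III) and (IV) are alternatives.

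### 4.1. Results for arbitrary sites

Let
$$\mathcal R(C,\tau)=\inf_{\widetilde P}\ \sup\ E\{\kappa^2\|\widetilde P-P\|_{HS}^2\}.$$
The infimum is over all estimators, and the supremum is over all models satisfying (I)–(III) with the given $C$ and $\tau$. The index $\kappa$ refers to the filter (3.2).

**Theorem 4.1.** *Put*
$$N=\begin{cases}(\operatorname{tr}C^{1/2})^2/n,&\tau=0,\\ \min(N_R,N_\Sigma),&\tau=1.\end{cases}$$
*For every $n$ and every correlation matrix $C$,*
$$\mathcal R(C,\tau)\asymp(1+N)^{-\vartheta}.$$
*The upper bound is attained by the filters (3.2) with $L=\lceil K(1+N)^{1/(a+2b+1)}\rceil$. The lower bound already holds for Gaussian linear models, where $\kappa=1$.*

**Remark 1.** Let $\tau=0$. Independent curves give $N=n$ and identical curves give $N=1$. In general,
$$n/\lambda_1\le n^2/\operatorname{tr}(C^2)\le N\le n.$$
The first two quantities are familiar effective sample sizes. They stay bounded for a continuous correlation function on a compact region, whereas $N$ can grow polynomially. Also $N\ge n\lambda_n$, so long-range dependence costs nothing if the smallest eigenvalue stays away from zero.

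**Remark 2.** With a nugget effect there are two obstacles. The number $N_R$ measures how well the signal can be separated from the error field. The number $N_\Sigma$ measures how well $\Sigma$ can be separated from $\Lambda$. It vanishes for $C=I$, so spatial correlation is what makes the nugget model identifiable.

**Corollary 4.2.** *Let $C$ come from a continuous correlation function on a compact subset of $\mathbb R^d$, evaluated at i.i.d. sites with law $\mu$. Let $\mu_k$ be the eigenvalues of its integral operator on $L^2(\mu)$, and let $\tau\in\{0,1\}$.*

*(a) If $\sum_k\sqrt{\mu_k}=\infty$, then $\mathcal R(C,\tau)\to0$ almost surely.*

*(b) If $\sum_k\sqrt{\mu_k}<\infty$, then $\inf_nE\,\mathcal R(C,\tau)>0$.*

**Remark 3.** For the Matérn family and uniform sites in a cube, $\mu_k\asymp k^{-1-2\nu/d}$ (Widom, 1963). The criterion becomes $\nu\le d/2$. This is the frontier of Yu (2022) and Datta and Stein (2025) at error smoothness zero. In the plane, the minimax risk tends to zero exactly when the predictor is not mean-square differentiable.

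### 4.2. Results for an unknown covariance

**Theorem 4.3.** *There is a constant $\delta_0>0$ with the following property. Let $\Delta\ge1$ and $\delta=\Delta/\sqrt n\le\delta_0$, and put*
$$N_*=\begin{cases}n\,\delta^{2\nu},&\tau=0,\\ n\,\delta^{4\nu/(1+\nu)},&\tau=1.\end{cases}$$

*(a) Assume (I), (II), (IV) and the cell plan. Suppose that the field is separable or that the sites are the cell centers. Then the estimator with filter (3.3) and tuning $(\widehat m,\widehat L)$ satisfies*
$$E\{\kappa^2\|\widehat P-P\|_{HS}^2\}\lesssim N_*^{-\vartheta},$$
*where $\kappa$ refers to the selected filter.*

*(b) There is a stationary Gaussian error field, with variance at most one and independent over distances greater than 2, for which the following holds. For any $n$ distinct sites in $[0,\Delta]^2$,*
$$\inf_{\widetilde P}\sup_BE\|\widetilde P-P\|_{HS}^2\gtrsim N_*^{-\vartheta}$$
*in the Gaussian linear model with $F\equiv D$ and $\Lambda=\tau D$, where $B$ ranges over (I)(iii).*

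**Remark 4.** On the unit square, $N_*=n^{1-\nu}$ without a nugget effect and $N_*=n^{(1-\nu)/(1+\nu)}$ with one. For the exponential covariance these are $n^{1/2}$ and $n^{1/3}$. For expanding-domain sampling, $N_*$ is proportional to $n$. Under DEI sampling, $N_*=o(n)$, so the rate for independent curves is not attainable. By part (b), neither a mixing assumption on the errors nor a different placement of the sites improves the minimax rate.

**Remark 5.** The error field in part (b) depends on $\delta$. The proof also gives one fixed field, free of $n$, $\Delta$ and $\nu$, for which the lower bound holds with $N_*\log^2(e/\delta)$ in place of $N_*$.

### 4.3. Results for sparse curves on a bounded region

Take $\Delta=1$ and a scalar outcome
$$y_i=f\{B^TX(s_i),s_i\}+\epsilon(s_i).\tag{4.1}$$
The function $f(x,s)$ may be random, and $f$ and $\nabla_xf$ are jointly continuous. Assume $\sup_sE\epsilon(s)^2<\infty$. Let $\mathcal V$ be the event that the vectors $\nabla_xf\{B^TX(s),s\}$, $s\in[0,1]^2$, span $\mathbb R^K$. It says that every e.d.r. direction has an effect somewhere in the region.

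Curve $i$ is observed only through
$$Z_{ij}=Z_i(T_{ij})+e_{ij},\qquad j=1,\dots,k_i,\quad k_i\ge1.$$
The times are i.i.d. uniform on $[0,1]$, and the $e_{ij}$ are i.i.d. with mean zero and variance $\sigma^2$. The times, the $e_{ij}$, the nugget effects and $(X,f,\epsilon)$ are mutually independent.

In the estimator, replace $\langle Z_i,\phi_l\rangle$ by $k_i^{-1}\sum_jZ_{ij}\phi_l(T_{ij})$. Take $Y_i=y_i\psi(s_i)$, where $\psi:[0,1]^2\to\ell^2$ is continuous and its coordinates span a dense subspace of $L^2([0,1]^2)$. Only the inner products $\psi(s)^T\psi(s')$ are needed, and $\exp(-\|s-s'\|^2)$ is one choice.

**Theorem 4.4.** *Assume (I)(iii), (II), (IV) and the cell plan, and let $(f,\epsilon)$ be independent of $X$. Use the filter (3.3) with $m=\lceil n^{1/4}\rceil$ and $L=\max(K,\lceil\log n\rceil)$. Then*
$$\mathbb 1_{\mathcal V}\,\|\widehat P-P\|_{HS}\to0\quad\text{in probability.}$$
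*The same holds under any law of $(X,f,\epsilon)$ that is absolutely continuous with respect to such a law.*

**Remark 6.** Separability is not assumed. Symmetric links such as $f(x)=x^2$, which defeat ordinary inverse regression, are covered.

The last assertion covers $X=X^\circ+\sum_{j\le p}V_j(s)\phi_j$, where $X^\circ$ satisfies (IV), the random surfaces $V_j$ are twice continuously differentiable, and $(V,f,\epsilon)$ is independent of $X^\circ$. Indeed, such a shift lies in the Cameron–Martin space of $X^\circ$ on the square. The $V_j$ may have any law and may depend on $\epsilon$. Hence the linearity condition may fail, and the predictor may be correlated with the errors.

## 5. Conclusion

Inverse regression needs neither mixing nor an expanding region. For a separable Gaussian predictor, the information in one realization is determined by the spectrum of its spatial correlation matrix, through (3.1). For Matérn-type fields, a local filter recovers this information without a covariance model.

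The sharp rates concern Gaussian predictors and fully recorded curves, and the truncation level uses $a$ and $b$. For a nonseparable covariance at irregular sites we have proved consistency only. Sharp rates in that case, and confidence sets with exact asymptotic level, remain open.

# Supplement

## S.1. Proofs

We use three known results.

**(F1) Gaussian divergence identity** (Nualart, 2006, Proposition 1.3.1). Let $\xi$ be standard Gaussian in $\mathbb R^p$. Let $v:\mathbb R^p\to\mathbb R^p$ be locally Lipschitz, with $v(\xi)$ and its Jacobian $\nabla v(\xi)$ square integrable. Then
$$E(\xi^Tv-\operatorname{div}v)^2=E\|v\|^2+E\operatorname{tr}\{(\nabla v)^2\}.$$

**(F2) Assouad's lemma** (Tsybakov, 2009, Theorem 2.12). Consider laws indexed by $\theta\in\{-1,1\}^L$. Suppose that the Kullback–Leibler divergence is at most $1/2$ whenever two indices differ in one coordinate. Then all estimators $\widehat g_j$ satisfy
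$$\max_\theta E_\theta\sum_j(\widehat g_j-\theta_jd_j)^2\ge\frac L4\min_jd_j^2.$$

**(F3) Fractional Bramble–Hilbert inequality** (Dupont and Scott, 1980, with Sobolev embedding and scaling). For $S\subset\mathbb R^2$, put
$$|u|_S^2=\iint_{S\times S}\frac{\|\nabla u(x)-\nabla u(y)\|^2}{\|x-y\|^{2+2\nu}}\,dx\,dy.$$
If $S$ is a square of side $h$ and $u\in H^{1+\nu}(S)$, some affine function $\pi$ satisfies $\sup_S|u-\pi|\lesssim h^\nu|u|_S$. By Plancherel's theorem, $|u|_{\mathbb R^2}^2\asymp\int\|\omega\|^{2+2\nu}|\widehat u(\omega)|^2d\omega$. The constants are uniform over $\nu\in[\nu_0,\nu_1]$.

### S.1.1. Results for the filtered moments

Write $\|u\|_D^2=\langle u,Du\rangle$, $C_\tau=C+\tau I$ and $z_u=(\langle Z_i,u\rangle)_{i\le n}$. Under (IV), let $C$ be the correlation matrix at the sites of the field with spectral density $p_\nu$. Under (II) and either (III) or (IV),
$$\operatorname{cov}(z_u)\preceq\|u\|_D^2C_\tau,\qquad0\prec\operatorname{cov}(B^TX_i)\preceq I.\tag{S.1}$$
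Define $\sigma_A^2=\|AC_\tau A^T\|$, and define operators $M_i$ by
$$\langle u,M_iv\rangle=\operatorname{cov}(\langle W_i,u\rangle,\langle X_i,v\rangle).$$

**Lemma S.1.** *Let $V\in\mathbb R^n$ and $G_1,\dots,G_n\in\mathbb R^K$ be jointly centered Gaussian, with $0\prec\operatorname{cov}(G_i)\preceq I$. Put $S_{il}=\operatorname{cov}(V_i,G_l)\in\mathbb R^K$. For locally Lipschitz real functions $g_i$, each evaluated at $G_i$,*
$$E\Big\{\sum_i(V_ig_i-S_{ii}^T\nabla g_i)\Big\}^2\le\|\operatorname{cov}V\|\sum_iE(g_i^2+\|\nabla g_i\|^2).$$

*Proof.* We may assume that the right side is finite. Write all variables as linear functions of a standard Gaussian vector $\xi$, with $V=T\xi$. Let $v=T^T(g_1,\dots,g_n)^T$. The sum on the left equals $\xi^Tv-\operatorname{div}v$, and $\|v\|^2\le\|\operatorname{cov}V\|\sum_ig_i^2$. By the chain rule and the Cauchy–Schwarz inequality,
$$\operatorname{tr}\{(\nabla v)^2\}=\sum_{i,l}(S_{il}^T\nabla g_l)(S_{li}^T\nabla g_i)\le\sum_{i,l}(S_{il}^T\nabla g_l)^2.$$
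For every fixed $x\in\mathbb R^K$,
$$\sum_i(S_{il}^Tx)^2=\|\operatorname{cov}(V,x^TG_l)\|^2\le\|\operatorname{cov}V\|\operatorname{var}(x^TG_l)\le\|\operatorname{cov}V\|\,\|x\|^2.$$
Apply this deterministic inequality with $x=\nabla g_l$, and use (F1). ∎

**Lemma S.2.** *Assume (I), (II), and (III) or (IV). For $u,v\in H_L$,*
$$E\Big\|u^T\Big\{\widehat r-\sum_iM_iB\nabla f_i(B^TX_i)\Big\}\Big\|^2\le2C_0\,n\sigma_A^2\|u\|_D^2,\tag{S.2}$$
$$\operatorname{var}\langle u,\widehat Mv\rangle\le4\operatorname{tr}(A_0C_\tau A_0^TC_\tau)\|u\|_D^2\|v\|_D^2.\tag{S.3}$$
*If $A_0=A$, the trace in (S.3) is at most $2n\sigma_A^2$.*

*Proof.* Take $V=Az_u$ and $G_i=B^TX_i$. By (S.1), $\|\operatorname{cov}V\|\le\sigma_A^2\|u\|_D^2$. Condition on $(f_i)$, apply Lemma S.1 to each coordinate of the $f_i$, and sum. This contributes at most $C_0n\sigma_A^2\|u\|_D^2$. By (I)(ii), the remaining term $\sum_iV_i\zeta_i$ is orthogonal to the first and has second moment at most $C_0\sum_iEV_i^2$. This proves (S.2).

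Next, $\langle u,\widehat Mv\rangle=(A_0z_u)^Tz_v$. The Gaussian Poincaré inequality bounds its variance by $4\operatorname{tr}\{\operatorname{cov}(A_0z_u)\operatorname{cov}(z_v)\}$. Now (S.1) gives (S.3). The last assertion follows from $\operatorname{tr}C_\tau\le2n$. ∎

**Lemma S.3.** *Assume (I)(iii). Let $M$ be self-adjoint with $c_1D\preceq M\preceq c_1^{-1}D$, let $J$ be any random $K\times q$ matrix, and let $t,t_0>0$. Suppose that for all $u,v\in H_L$,*
$$E\|u^T(\widehat r/t-MBJ)\|^2\le\varepsilon^2\|u\|_D^2,\qquad E\langle u,(\widehat M/t_0-M)v\rangle^2\le\varepsilon^2\|u\|_D^2\|v\|_D^2.$$
*Then, with $\kappa=\min\{1,\sigma_K(J)\}$ and a constant that also depends on $c_1$,*
$$E\{\kappa^2\|\widehat P-P\|_{HS}^2\}\lesssim L^{-2b}+L^{1+a}\varepsilon^2.$$

*Proof.* Rescaling $\widehat r$ and $\widehat M$ does not change $\widehat P$, so take $t=t_0=1$.

**Step 1: truncation.** Let $\beta_{k,L}$ be the projection of $\beta_k$ on $H_L$ in the inner product $\langle\cdot,M\cdot\rangle$. Let $B_L$ have these columns, and put $M_L=\Pi M\Pi$. Then $M_LB_L=\Pi MB$ and $\|\beta_{k,L}\|_D\lesssim1$. Moreover,
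$$\|\beta_{k,L}-\beta_k\|_D\lesssim\|\Pi\beta_k-\beta_k\|_D\lesssim L^{-a/2-b}.$$
On $H_L$ we have $\|u\|\le L^{a/2}\|u\|_D$. Applying this to $\beta_{k,L}-\Pi\beta_k$ gives $\|B_L-B\|_{HS}\lesssim L^{-b}$.

**Step 2: inversion.** Let
$$\mathcal E=\{\|D^{-1/2}(\widehat M-M_L)D^{-1/2}\|\le c_1/2\},$$
where the operators act on $H_L$. Each entry of this matrix has second moment at most $\varepsilon^2$. Hence $\Pr(\mathcal E^c)\lesssim L^2\varepsilon^2\le L^{1+a}\varepsilon^2$. The loss is at most $2K$, so it remains to work on $\mathcal E$.

On $\mathcal E$, the matrix $\widehat M$ is invertible and $\|\widehat M^{-1}x\|\lesssim L^{a/2}\|D^{-1/2}x\|$. Write $\widehat M^{-1}\widehat r=\widetilde BJ+\Xi$, where
$$\widetilde B=B_L+\widehat M^{-1}(M_L-\widehat M)B_L,\qquad\Xi=\widehat M^{-1}(\widehat r-\Pi MBJ).$$
Sum the two hypotheses over $u=D^{-1/2}\phi_j$, $j\le L$, taking $v=\beta_{k,L}$. This gives
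$$E\{\mathbb 1_{\mathcal E}(\|\widetilde B-B_L\|_{HS}^2+\|\Xi\|_{HS}^2)\}\lesssim L^{1+a}\varepsilon^2.$$

**Step 3: the subspace.** The matrix $\widetilde BJ$ has rank at most $K$. By the optimality of the truncated singular value decomposition, $\|(I-\widehat P)\widehat M^{-1}\widehat r\|_{HS}\le\|\Xi\|_{HS}$. Therefore
$$\sigma_K(J)\|(I-\widehat P)\widetilde B\|_{HS}\le\|(I-\widehat P)\widetilde BJ\|_{HS}\le2\|\Xi\|_{HS}.$$
Since $\|\widehat P-P\|_{HS}=\sqrt2\,\|(I-\widehat P)B\|_{HS}$, we obtain
$$\kappa\|\widehat P-P\|_{HS}\le\sqrt2\,(2\|\Xi\|_{HS}+\|\widetilde B-B\|_{HS}).$$
Steps 1 and 2 complete the proof. ∎

### S.1.2. Results for arbitrary sites

Put $Q=CC_\tau^{-1/2}$, so that $N_R=(\operatorname{tr}Q)^2/n$.

In both lower bounds we fix $\beta_k=\phi_k$ for $2\le k\le K$, and we vary $\beta_1$ within the span of $\phi_1,\phi_{L+1},\dots,\phi_{2L}$. For any estimator,
$$\|\widetilde P-P\|_{HS}^2\ge\sum_{j=L+1}^{2L}\big(\langle\phi_j,\widetilde P\phi_1\rangle-\langle\beta_1,\phi_1\rangle\langle\beta_1,\phi_j\rangle\big)^2.\tag{S.4}$$
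Model (2.2) satisfies (I)(i) and (I)(ii) whenever $\operatorname{tr}\Gamma\le n$. Let $y\in\mathbb R^n$ collect the first coordinates of the responses.

**Lemma S.4.** *Let $\Gamma\succ0$ and $\mathcal I=\operatorname{tr}(\Gamma^{-1}Q^2)$. In model (2.2) under (II) and (III), with $\Sigma=D$ and $\Lambda=\tau D$,*
$$\inf_{\widetilde P}\sup_BE\|\widetilde P-P\|_{HS}^2\gtrsim(1+\mathcal I)^{-\vartheta},$$
*where $B$ ranges over (I)(iii).*

*Proof.* Let $L=\lceil K(1+\mathcal I)^{1/(a+2b+1)}\rceil$ and $\eta=cL^{-b-1/2}$. Take
$$\beta_1=\rho\phi_1+\eta\sum_{j=L+1}^{2L}\theta_j\phi_j,\qquad\rho^2=1-L\eta^2.$$
For small $c$, (I)(iii) holds and $\rho^2\ge1/2$.

Reveal the first $K$ coordinates of every $X_i$. The joint law of these variables and the $Z_i$ is free of $\theta$. Given them, $y$ is Gaussian, with a covariance that is free of $\theta$ and dominates $\Gamma$. The part of its mean that depends on $\theta$ is
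$$\eta\sum_j\theta_jCC_\tau^{-1}z_{\phi_j},\qquad\text{where}\quad\operatorname{cov}(CC_\tau^{-1}z_{\phi_j})=j^{-a}Q^2.$$
Changing the sign $\theta_j$ therefore gives divergence at most $2\eta^2j^{-a}\mathcal I\le2c^2$. By (F2) and (S.4), the risk is at least $L\rho^2\eta^2/4\gtrsim L^{-2b}$. ∎

*Proof of Theorem 4.1.*

**Step 1: upper bound.** The loss is bounded, so we may assume $N\ge1$. For the filter (3.2), $\sigma_A\le1$ and $M_i=Q_{ii}\Sigma$. By (S.2), the first hypothesis of Lemma S.3 holds with $M=\Sigma$, $t=\operatorname{tr}Q$ and $\varepsilon^2\lesssim1/N_R$.

For $u,v\in H_L$,
$$E\langle u,\widehat Mv\rangle=\operatorname{tr}(A_0C)\langle u,\Sigma v\rangle+\operatorname{tr}(A_0)\langle u,\Lambda v\rangle.$$
If $\tau=0$, (S.3) gives the second hypothesis with $t_0=t$ and $\varepsilon^2\lesssim1/N_R$. If $\tau=1$, the first-order condition for $x_*$ is $\operatorname{tr}A_0=0$. It follows that
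$$\operatorname{tr}(A_0C)=\operatorname{tr}\{A_0(C-x_*I)\}=N_\Sigma=\operatorname{tr}(A_0C_\tau A_0C_\tau).$$
The second hypothesis then holds with $t_0=N_\Sigma$ and $\varepsilon^2\lesssim1/N_\Sigma$. In both cases Lemma S.3 bounds the risk by a multiple of $L^{-2b}+L^{1+a}/N\asymp N^{-\vartheta}$.

**Step 2: lower bound in terms of $N_R$.** Take $\Gamma=(I+nQ/\operatorname{tr}Q)/2$. Then $\operatorname{tr}\Gamma=n$ and $\operatorname{tr}(\Gamma^{-1}Q^2)\le2N_R$. Lemma S.4 gives $\mathcal R\gtrsim(1+N_R)^{-\vartheta}$.

**Step 3: lower bound in terms of $N_\Sigma$.** Let $\tau=1$. We perturb $\Sigma$, $\Lambda$ and $\beta_1$ together so that $\operatorname{cov}(Z,y)$ does not change. Put
$$L=\lceil K(1+N_\Sigma)^{1/(a+2b+1)}\rceil,\qquad\eta=cL^{-(a+2b+1)/2},$$
$$v_\theta=\eta\sum_{j=L+1}^{2L}\theta_j\phi_j,\qquad\Psi_\theta=\phi_1v_\theta^T+v_\theta\phi_1^T.$$
Take $\Gamma=C$ and
$$\Sigma=\tfrac12D^{1/2}(I+\Psi_\theta)D^{1/2},\qquad\Lambda=\tfrac12D^{1/2}(I-x_*\Psi_\theta)D^{1/2},\qquad\beta_1=\rho(\phi_1-D^{-1/2}v_\theta).$$
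The normalizing constant $\rho>0$ is free of $\theta$. For small $c$, we have $\|\Psi_\theta\|=\|v_\theta\|\le1/4$ and $1/2\le\rho^2\le1$, and (I)–(III) hold. Direct multiplication gives
$$\Sigma\beta_1=\gamma\phi_1,\qquad\langle\beta_1,\Sigma\beta_1\rangle=\rho\gamma,\qquad\gamma=\rho(1-\|v_\theta\|^2)/2\le1/2.$$
These quantities are free of $\theta$.

The coordinates of $X$ and $U$ outside $\{1,L+1,\dots,2L\}$ are independent of the rest and have a law free of $\theta$, so we discard them. Rotate the remaining data by the eigenvectors of $C$, and multiply the curves by $D^{-1/2}$. This gives independent centered Gaussian pairs $(\widetilde z_k,\widetilde y_k)$, $k\le n$, with
$$\operatorname{cov}\widetilde z_k=\tfrac12\{(\lambda_k+1)I+(\lambda_k-x_*)\Psi_\theta\},\qquad\operatorname{cov}(\widetilde z_k,\widetilde y_k)=\lambda_k\gamma\phi_1,\qquad\operatorname{var}\widetilde y_k=\lambda_k(1+\rho\gamma).$$
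Drop $\widetilde y_k$ if $\lambda_k=0$. Scale each coordinate to unit variance, which does not involve $\theta$. The covariance matrix becomes
$$\Omega_{k,\theta}=\begin{pmatrix}I+r_k\Psi_\theta&\alpha_k\phi_1\\ \alpha_k\phi_1^T&1\end{pmatrix},\qquad r_k=\frac{\lambda_k-x_*}{\lambda_k+1},\qquad\alpha_k^2\le2\gamma^2\le\frac12.$$
Since $|r_k|\le1$, its spectrum lies in $[1/25,2]$. On such matrices, the Gaussian divergence is at most a constant times the squared Hilbert–Schmidt distance. Changing one sign therefore gives total divergence $\lesssim\eta^2\sum_kr_k^2=\eta^2N_\Sigma\le c^2$.

The targets in (S.4) are $-\rho^2\eta j^{a/2}\theta_j$. By (F2), for small $c$,
$$\mathcal R\gtrsim L^{1+a}\eta^2\asymp(1+N_\Sigma)^{-\vartheta}.$$
Steps 2 and 3 together give the lower bound. ∎

*Proof of Corollary 4.2.* Let $\Phi(s)$ be the canonical feature map of the correlation function, and put $T_n=n^{-1}\sum_i\Phi(s_i)\Phi(s_i)^T$. The nonzero eigenvalues of $T_n$ are the $\lambda_k/n$, and those of $T=ET_n$ are the $\mu_k$. By the strong law in Hilbert–Schmidt norm, $\lambda_k/n\to\mu_k$ almost surely for every $k$.

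In case (a), Fatou's lemma gives $\liminf N_R^{1/2}\ge\sum_k\sqrt{\mu_k}=\infty$. Since $x_*\le1$, we also have $N_\Sigma\ge\#\{k:\lambda_k\ge3\}/4\to\infty$. Theorem 4.1 applies.

In case (b), let $\{e_k\}$ be a complete eigenbasis of $T$. Then
$$EN^{1/2}\le E\operatorname{tr}T_n^{1/2}\le\sum_kE\langle e_k,T_ne_k\rangle^{1/2}\le\sum_k\sqrt{\mu_k}.$$
Markov's inequality and Theorem 4.1 finish the proof. ∎

### S.1.3. Results for an unknown covariance

**Lemma S.5.** *Assume (II), (IV) and the cell plan. There is an integer $\ell$, depending only on $c_0,\nu_0,\nu_1$, such that for $h\le h_0$ the filter (3.3) has the following properties.*

*(a) At least $n/2$ sites are active, $A_{ii}=0$, and $\|A\|\lesssim1$.*

*(b) For active $i$, $M_i$ is self-adjoint and $h^{2\nu}D\preceq M_i\preceq c_2h^{2\nu}D$ for a constant $c_2$.*

*(c) If the sites are the cell centers, all active $M_i$ equal one operator $M^\circ$. For general sites and active $i$,*
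$$\|D^{-1/2}(M_i-M^\circ)D^{-1/2}\|\lesssim h^{2\nu}m^{-\nu}.$$

*(d) $\sigma_A^2\lesssim m^2h^{2\nu}+\tau$.*

*Proof.* (a) The active fraction is $\{1-2(\ell+1)h/\Delta\}^2\ge1/2$. Each $\bar s_{ik}$ is within $\delta$ of the center of its block, and the three shifts sum to zero. Hence $\pi_{ik}=1/3+O\{1/(\ell m)\}$, which lies in $[1/4,1/2]$ for large $\ell$. No window of $i$ contains $i$. The entries of $A$ are $O(m^{-2})$, and every row and column has $O(m^2)$ nonzero entries. Thus $\|A\|\lesssim1$.

(b) Put $\Upsilon(x)=R(0)-R(x)$ and $g(x)=\int\{1-\cos(\omega^Tx)\}p_\nu(\omega)\,d\omega$. Then
$$c_0g(x)D\preceq\Upsilon(x)\preceq g(x)D,\qquad g(x)\asymp\|x\|^{2\nu}\quad(\|x\|\le1).$$
The rows of $A$ sum to zero, so $M_i=-\sum_lA_{il}\Upsilon(s_l-s_i)$. This is a convex combination of values of $\Upsilon$ at distances in $[(\ell-2)h,\,2(\ell+2)h]$, minus an average of values at distances at most $3h$. All these distances are at most one. Taking $\ell$ large proves (b).

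(c) The first assertion follows from stationarity. For $\|u\|_D=1$, the function $x\mapsto\langle u,\Upsilon(x)u\rangle^{1/2}$ is subadditive, because it is proportional to the standard deviation of an increment. Moving the sites to the cell centers therefore changes each $\langle u,\Upsilon(s_l-s_i)u\rangle$ by $O(h^\nu\delta^\nu)$. It changes each $\pi_{ik}$ by $O(1/m)$. The total change in $\langle u,M_iu\rangle$ is $O(h^{2\nu}m^{-\nu})$.

(d) By (a), it suffices to bound $\|ACA^T\|$. For $\chi$ in the unit ball of $L^2(p_\nu)$, put
$$u(s)=\int e^{\mathrm i\omega^Ts}\chi(\omega)p_\nu(\omega)\,d\omega,\qquad\mathbf u=(u(s_i))_{i\le n}.$$
Duality in $L^2(p_\nu)$ gives
$$(v^TACA^Tv)^{1/2}=\sup_\chi|v^TA\mathbf u|\le\|v\|\sup_\chi\|A\mathbf u\|.$$
By (F3), $|u|_{\mathbb R^2}^2\lesssim\int\|\omega\|^{2+2\nu}|\chi|^2p_\nu^2\lesssim1$.

For active $i$, let $S_i$ be a square of side $O(h)$, centered at the cell of $i$, that contains its four windows. Row $i$ annihilates affine functions and has absolute sum at most 2. Hence (F3) gives $|(A\mathbf u)_i|\lesssim h^\nu|u|_{S_i}$. Every point lies in $O(m^2)$ of the squares $S_i$. Therefore $\|A\mathbf u\|^2\lesssim m^2h^{2\nu}$. ∎

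*Proof of Theorem 4.3.* Put $m_*=1$ if $\tau=0$, and $m_*=\delta^{-\nu/(1+\nu)}$ if $\tau=1$. In both cases,
$$N_*=n(m_*\delta)^{2\nu}/m_*^2\ge1,\qquad m_*\delta\le\delta^{1/2}.$$
For small $\delta_0$, all the values of $m$ used below satisfy $m\delta\le h_0$.

**Step 1: fixed tuning.** Let $m\asymp m_*$. If the field is separable, each $M_i$ is a scalar multiple of $R(0)$. If the sites are the cell centers, the active $M_i$ coincide. In either case Lemma S.5 gives $M_i=tw_iM$, where $t\asymp nh^{2\nu}$ and $M$ is comparable to $D$. Since $A_{ii}=0$, we have $E\widehat M=t\,\Pi M\Pi$.

By Lemmas S.2 and S.5(d), Lemma S.3 applies with $t_0=t$ and
$$\varepsilon^2\lesssim\frac{m^2h^{2\nu}+\tau}{nh^{4\nu}}\asymp\frac1{N_*}.\tag{S.5}$$
Thus any fixed $m\asymp m_*$ and $L\asymp N_*^{1/(a+2b+1)}$ give risk $\lesssim N_*^{-\vartheta}$.

**Step 2: data-driven tuning.** Let $\tau=1$. The same lemmas give
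$$E\widehat t(m)\asymp\frac n{m^2}\Big(\frac m{m_*}\Big)^{2+2\nu},\qquad\operatorname{var}\widehat t(m)\lesssim n\quad\text{for }m\lesssim m_*.$$
Choose a constant $c_3\ge1$ so large that the mean is at most $n/(2m^2)$ for $m\le m_*/c_3$, and at least $2n/m^2$ for $m\ge c_3m_*$.

By Chebyshev's inequality, the probability that some dyadic $m\le m_*/c_3$ passes the test is $\lesssim\sum m^4/n\lesssim m_*^4/n=1/N_*$. The dyadic $m\in[c_3m_*,2c_3m_*)$ fails the test with probability $\lesssim1/N_*$. Hence $\widehat m\asymp m_*$ outside an event of probability $O(1/N_*)$. For $\tau=0$ this holds by definition.

For each of the boundedly many dyadic $m\asymp m_*$, (S.5) shows that $\widehat t(m)$ is within a factor 2 of its mean, except with probability $O(1/N_*)$. Outside all these events, $\widehat N\asymp N_*$. The pair $(\widehat m,\widehat L)$ then lies in a deterministic set of bounded cardinality, to each member of which Step 1 applies. Summing these risks and adding $O(1/N_*)$ proves (a).

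**Step 3: a least favorable error field.** Let $r$ range over $\{2^{-k}:k\ge0\}$, and let $h$ be the member of this set in $[m_*\delta,2m_*\delta)$. Using independent white noises $\mathbb W_r$, define
$$\epsilon_r(s)=r^{-1}\mathbb W_r(s+[-r/2,r/2]^2),\qquad\epsilon=\sum_r\sqrt{\varpi_r}\,\epsilon_r,$$
$$\varpi_r=c\min\{(h/r)^{1-\nu},(r/h)^{2\nu}\}.$$
Each $\epsilon_r$ has variance one. For small $c$, the field $\epsilon$ has variance at most one. It is stationary and has range at most $\sqrt2$. Its covariance matrix $\Gamma=\sum_r\varpi_r\Gamma_r$ is positive definite at distinct sites. The spectral density of $\epsilon_r$ is $(2\pi)^{-2}d_r(\omega)^2$, where
$$d_r(\omega)=r\prod_{k=1}^2\frac{\sin(r\omega_k/2)}{r\omega_k/2}\gtrsim r\quad\text{for }\|\omega\|\le1/r.$$

Put $e_\omega=(e^{\mathrm i\omega^Ts_i})_{i\le n}$. Split
$$C=\int\operatorname{Re}(e_\omega e_\omega^*)p_\nu(\omega)\,d\omega=C_{\rm lo}+C_{\rm hi}$$
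at $\|\omega\|=1/h$.

*Low frequencies.* Let $\|\omega\|\le1/r$ and $\chi(x)=e^{\mathrm i\omega^Tx}\mathbb 1_{[-1,\Delta+1]^2}(x)/d_r(\omega)$. Then
$$e^{\mathrm i\omega^Ts_i}=r^{-1}\int_{s_i+[-r/2,r/2]^2}\chi,\qquad\int|\chi|^2\lesssim\Delta^2r^{-2}.$$
By the Cauchy–Schwarz inequality, $|v^Te_\omega|^2\lesssim\Delta^2r^{-2}v^T\Gamma_rv$ for all real $v$. Since $\operatorname{Re}(e_\omega e_\omega^*)$ has rank at most two,
$$\operatorname{tr}\{\Gamma^{-1}\operatorname{Re}(e_\omega e_\omega^*)\}\lesssim\Delta^2r^{-2}/\varpi_r.$$
Use this on the unit disc with $r=1$, and on the band $1/(2r)<\|\omega\|\le1/r$ for $h\le r<1$. Each of these sets has $p_\nu$-mass $\lesssim r^{2\nu}$. Therefore
$$\operatorname{tr}(\Gamma^{-1}C_{\rm lo})\lesssim\Delta^2h^{\nu-1}\sum_{r\ge h}r^{\nu-1}\lesssim\Delta^2h^{2\nu-2}\asymp N_*.\tag{S.6}$$

*High frequencies.* For $\|\omega\|>1/h$, choose $r<h$ with $1/(2r)<\|\omega\|\le1/r$. The spectral density of $\epsilon$ at $\omega$ is $\gtrsim\varpi_rr^2\gtrsim h^{-2\nu}p_\nu(\omega)$. Thus
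$$\|C_{\rm hi}^{1/2}\Gamma^{-1}C_{\rm hi}^{1/2}\|\lesssim h^{2\nu},\qquad\operatorname{tr}C_{\rm hi}\lesssim nh^{2\nu}.\tag{S.7}$$

If $\tau=0$, then $Q^2=C$, and (S.6) and (S.7) give $\mathcal I\lesssim N_*+nh^{2\nu}\asymp N_*$.

If $\tau=1$, then $Q^2=\varphi(C)$ with $\varphi(x)=x^2/(1+x)=x-1+(1+x)^{-1}$. This function is operator convex and at most $\min(x,x^2)$. Hence
$$Q^2\preceq\tfrac12\varphi(2C_{\rm lo})+\tfrac12\varphi(2C_{\rm hi})\preceq C_{\rm lo}+2C_{\rm hi}^2.$$
Now (S.6) and (S.7) give $\mathcal I\lesssim N_*+nh^{4\nu}\asymp N_*$. Lemma S.4 proves (b).

For Remark 5, use the summable weights $\varpi_r'=c/\log^2(e/r)$. They satisfy $\varpi_r'\gtrsim\varpi_r/\log^2(e/h)$ for all $r$. The bound on $\mathcal I$ therefore grows by at most a factor of order $\log^2(e/\delta)$. ∎

### S.1.4. Results for sparse curves on a bounded region

*Proof of Theorem 4.4.* In this proof, constants may also depend on the law of the model and on $\psi$. We have $h\asymp n^{-1/4}$. Let $n_a$ be the number of active sites, and put
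$$t=t_0=n_ah^{2\nu},\qquad M=h^{-2\nu}M^\circ,\qquad J_n=\frac1{n_a}\sum_{i\text{ active}}\nabla_xf(B^TX_i,s_i)\psi(s_i)^T.$$

**Step 1: localization.** The Gaussian field $B^TX$ has continuous paths by Kolmogorov's criterion. Multiply $f$ by a smooth cutoff in $x$ that equals one on a large ball. Multiply it also by the indicator that $f$ and $\nabla_xf$ are bounded by a large constant on the support of the cutoff. The modified function is still independent of $X$, and it satisfies (I) for some $C_0$. The data and $J_n$ are unchanged, for all $n$, outside an event of arbitrarily small probability. We may therefore assume (I).

**Step 2: fully recorded curves.** Lemma S.5(c) gives
$$\Big\|u^T\Big(t^{-1}\sum_iM_iB\nabla f_i-MBJ_n\Big)\Big\|\lesssim m^{-\nu}\|u\|_D\,\frac1n\sum_i\|\nabla f_i\|_{HS}.$$
It also bounds the bias of $\langle u,\widehat Mv\rangle/t$ by a multiple of $m^{-\nu}\|u\|_D\|v\|_D$. By Lemmas S.2 and S.5(d), the hypotheses of Lemma S.3 hold with
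$$\varepsilon^2\lesssim n\sigma_A^2/t^2+m^{-2\nu}\lesssim n^{-(1-\nu)/2}+n^{-\nu/2}.$$

**Step 3: sparse measurements.** Let $U_i'\in H_L$ be the error in the estimated coefficient vector of curve $i$. Given all curves and responses, the $U_i'$ are independent and centered. For $u\in H_L$, the conditional variance of $\langle U_i',u\rangle$ is at most
$$\|u\|_\infty^2(\|Z_i\|^2+\sigma^2)\lesssim L^{1+a}\|u\|_D^2(\|Z_i\|^2+\sigma^2).$$
By Gaussian concentration, $\max_i\|Z_i\|^2\le c_4\log n$ with probability tending to one, for a constant $c_4$. Set all $U_i'$ to zero outside this event. The conditional variances are then at most $\tau_n\|u\|_D^2$, where $1\le\tau_n\lesssim(\log n)^{2+a}$.

Take $\|u\|_D=\|v\|_D=1$. The extra term in $u^T\widehat r$ is $\sum_l\langle U_l',u\rangle\sum_iA_{il}Y_i^T$. Its second moment is at most
$$\tau_n\|A\|^2\sum_iE\|Y_i\|^2\lesssim n\tau_n.$$
The two extra linear terms in $\langle u,\widehat Mv\rangle$ obey the same bound. The extra quadratic term is $\sum_{i\ne l}A_{il}\langle U_l',u\rangle\langle U_i',v\rangle$. Its second moment is at most $2\tau_n^2\|A\|_{HS}^2\lesssim n\tau_n^2$.

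Since $t^2\asymp n^{2-\nu}$, these terms add $O(\tau_n^2n^{\nu-1})$ to $\varepsilon^2$. Lemma S.3 now gives
$$\min\{1,\sigma_K(J_n)\}\,\|\widehat P-P\|_{HS}\to0\quad\text{in probability.}$$

**Step 4: coverage.** The active fraction tends to one, so $J_n$ converges almost surely, as a Riemann sum, to
$$J_\infty=\int_{[0,1]^2}\nabla_xf\{B^TX(s),s\}\psi(s)^T\,ds.$$
If $v^TJ_\infty=0$, the continuous function $v^T\nabla_xf\{B^TX(s),s\}$ is orthogonal to a dense subspace of $L^2$, so it vanishes. On $\mathcal V$ this forces $v=0$. Thus $\sigma_K(J_\infty)>0$ on $\mathcal V$, which proves the first assertion.

Finally, an absolutely continuous change in the law of $(X,f,\epsilon)$ multiplies the joint law by a fixed integrable density. Events whose probabilities tend to zero keep this property, which proves the second assertion. ∎
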